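\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathsf D}

\title{Scattering by a periodic array of subwavelength slits:\\ optimal field enhancement at the Rayleigh cut-off frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scattering by a perfectly conducting slab with one slit of width $\eps$ in each period, and derive expansions of the solution that hold uniformly across the Rayleigh cut-off frequencies. We deduce that the largest amplitude which a unit plane wave of wavelength $\lambda$ can excite in the slits is $\frac34(\lambda/\eps)^4(1+O(\eps/\lambda))$. The supremum is taken over all periods, all incident angles and all thicknesses of at least $\lambda/2\pi$. For a fixed generic period and thickness the optimal order is $\eps^{-2}$, compared with the known order $\eps^{-1}$ away from the cut-offs. We also find all resonances near a cut-off. Finally, we prove that there is no embedded eigenvalue when $\eps<\lambda/2$, and that this threshold is optimal.
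\end{abstract}

\section{Introduction}

Narrow openings in a metal can concentrate light far beyond its incident strength. For a periodic array of slits two mechanisms are at work: the Fabry--P\'erot resonance of each slit, and the Rayleigh anomaly, at which a diffracted order grazes the slab. This paper determines how large the field can become when they act together.

Building on Bonnetier and Triki \cite{BT}, Lin and Zhang \cite{LZ} expanded the resonances of the array away from the Rayleigh cut-off frequencies and proved an enhancement of order $\eps^{-1}$. At a Fabry--P\'erot frequency lying at distance $\eps^{2\tau}$ from a cut-off, $0<\tau<1$, they found the smaller order $\eps^{\tau-1}$. Their Remark 3.2 leaves the closer range open. Later work treats two slits per period, with grazing orders excluded \cite{LSZ}, higher order expansions for finitely many slits \cite{ZL}, and matched expansions with and without losses \cite{HS,BHS}. In the physics literature, narrow transmission peaks next to a cut-off were computed, and explained by a single-mode approximation, in \cite{PGP}. Large fields due to the combination of the two mechanisms were reported for photonic crystal slabs in \cite{Do}.

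We now describe the problem. The conductor fills the slab $|x_2|<\ell/2$ except for the slits $|x_1-nd|<\eps/2$, $n\in\mathbf Z$, where $0<\eps<d$. For $k=2\pi/\lambda$ and $|\theta|<\pi/2$, set
\[
\kappa=k\sin\theta,\qquad \kappa_n=\kappa+2\pi n/d,\qquad \zeta_n=\sqrt{k^2-\kappa_n^2}\in[0,\infty)\cup i[0,\infty).
\]
The incident TM wave is $u^i=e^{i\kappa x_1-i\zeta_0(x_2-\ell/2)}$. The total field $u$ has locally finite energy and satisfies
\begin{equation}\label{pde}
\Delta u+k^2u=0,\qquad u(x_1+d,x_2)=e^{i\kappa d}u(x_1,x_2),
\end{equation}
with the Neumann condition on the conductor. The fields $u-u^i$ above the slab and $u$ below it are series in $e^{i\kappa_nx_1+i\zeta_n|x_2|}$. The cut-off frequencies $k=|\kappa_n|$ are allowed.

The mean of $u$ across the slit $|x_1|<\eps/2$ has the form $\bar u=\frac12(A^+\cos kx_2+A^-\sin kx_2)$. When $k\eps<\pi$ this is the only part of the field that propagates along the slit. We measure the enhancement by its amplitude
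\[
\E=\big(|\bar u|^2+k^{-2}|\bar u'|^2\big)^{1/2}=\tfrac12\big(|A^+|^2+|A^-|^2\big)^{1/2}.
\]
Our results are as follows.
\begin{enumerate}
\item[(i)] We expand the solution as $k\eps\to0$, uniformly for $kd\ge1$, $k\ell\ge1$ and all $\theta$ (Theorem \ref{uniform}). This gives the resonances near a cut-off (Theorem \ref{res}) and the optimal order of enhancement for every $\tau>0$ (Corollary \ref{orders}).
\item[(ii)] The optimal enhancement is (Theorem \ref{main})
\[
\sup\{\E:\ d>\eps,\ k\ell\ge1,\ |\theta|<\pi/2\}=\frac34\Big(\frac\lambda\eps\Big)^4\big(1+O(\eps/\lambda)\big).
\]
It is reached, up to the stated error, exactly at a cut-off. If $d$ and $\ell$ are fixed and incommensurable, the optimal order is $\eps^{-2}$ (Theorem \ref{fixed}).
\item[(iii)] There is no embedded eigenvalue with $k\eps<\pi$, for any $d$, $\ell$ and $\kappa$, and $\pi$ cannot be increased (Theorem \ref{bic}). In \cite{LZ} they are excluded for small $\eps$ away from the cut-offs. Embedded eigenvalues for rectangular arrays were found numerically in \cite{PE}; see \cite{ML} for nonexistence results in the related waveguide problem.
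\end{enumerate}

The orders $\eps^{-2}$ and $\eps^{-4}$ come from the dipole and quadrupole moments of the flux through an aperture, which a single-mode approximation does not resolve. The reduction to scalar equations follows \cite{BT,LZ}. Keeping the amplitudes of grazing orders as separate unknowns is a device known from numerical methods; see for instance \cite{MI}. The proof of (iii) adapts the classical argument that locates the zeros of an orthogonal polynomial by dividing one of them out \cite{Sz}.

Section 2 reduces the problem to two scalar equations, whose coefficients are expanded in Section 3. Resonances are studied in Section 4 and field enhancement in Section 5. Section 6, which relies only on Lemma \ref{w}, deals with embedded eigenvalues.

\section{Boundary integral formulation}

Put
\[
h=k\eps,\qquad t_n=\kappa_n/k,\qquad a_n=-id\zeta_n,\qquad e_t(X)=e^{ihtX},
\]
and assume $h<\pi$. The number $a_n$ is positive for an evanescent order, negative imaginary for a propagating order, and zero for a grazing order. Let $I=(-\frac12,\frac12)$, $V=\tilde H^{-1/2}(I)$ and $V'=H^{1/2}(I)$, with the bilinear pairing $\langle\cdot,\cdot\rangle$. For $\varphi\in V$ we write
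\[
\hat\varphi(t)=\langle\varphi,e_{-t}\rangle,\qquad \varphi_m=\langle\varphi,\cos m\pi(X+\tfrac12)\rangle,\qquad \varphi^*(X)=\overline{\varphi(-X)}.
\]
Then $\|\varphi\|_V^2\asymp|\varphi_0|^2+\sum_{m\ge1}|\varphi_m|^2/m$. Let $V_0=\{\varphi\in V:\varphi_0=0\}$.

The functions $u^\pm(x)=u(x_1,x_2)\pm u(x_1,-x_2)$ solve separate problems, and we omit the sign when possible. Above the slab, with $y=x_2-\ell/2$,
\[
u^\pm=2e^{i\kappa x_1}\cos\zeta_0y-\sum_nv_ne^{i\kappa_nx_1+i\zeta_ny}.
\]
Let $\varphi(X)=\eps\,\partial_2u^\pm(\eps X,\ell/2)$ and $s_m=\sqrt{m^2\pi^2-h^2}$, and set
\[
\Theta^+=\frac{k\ell}2,\quad \Theta^-=\frac{k\ell-\pi}2,\quad
\omega_m^+=\frac2{s_m}\coth\frac{s_m\ell}{2\eps},\quad \omega_m^-=\frac2{s_m}\tanh\frac{s_m\ell}{2\eps}.
\]
Separating variables in the slit and matching the Cauchy data on the aperture, we find that the problem for $u^\pm$ is equivalent to
\begin{equation}\label{system}
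\begin{gathered}
\sum_nv_ne_{t_n}+\sum_{m\ge1}\omega_m\varphi_m\cos m\pi(X+\tfrac12)+A\cos\Theta=2e_{t_0}\quad\text{on }I,\\
a_nv_n=\hat\varphi(t_n),\qquad \varphi_0=-k\eps A\sin\Theta .
\end{gathered}
\end{equation}
Call $\varphi\in V$ \emph{admissible} if $\hat\varphi(t_n)=0$ for every grazing order. On admissible functions define the bounded symmetric bilinear form
\[
B(\varphi,\psi)=\sum_{a_n\ne0}\frac{\hat\varphi(t_n)\hat\psi(t_n)}{a_n}+\sum_{m\ge1}(-1)^m\omega_m\varphi_m\psi_m .
\]
Note that
\begin{equation}\label{sesq}
B(\varphi,\psi^*)=\sum_{a_n\ne0}\frac{\hat\varphi(t_n)\overline{\hat\psi(t_n)}}{a_n}+\sum_{m\ge1}\omega_m\varphi_m\overline{\psi_m}.
\end{equation}

\begin{lem}\label{w}
There are a unique admissible $w$ with $w_0=1$ and a unique number $Z$ such that $B(w,\psi)=Z\psi_0$ for all admissible $\psi$. With $F=\hat w$,
\begin{equation}\label{ImZ}
\Re Z\ge\sum_{m\ge1}\omega_m|w_m|^2,\qquad \Im Z=\sum_{|t_n|<1}\frac{|F(t_n)|^2}{|a_n|}.
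\end{equation}
\end{lem}

\begin{proof}
Admissible functions of mean one exist because $1,e_1,e_{-1}$ are linearly independent. By \eqref{sesq}, $\Re B(\psi,\psi^*)$ is coercive on the admissible elements of $V_0$. The Lax--Milgram lemma gives $w$, and the choice $\psi=w^*$ gives \eqref{ImZ}.
\end{proof}

\begin{prop}\label{scalar}
For $h<\pi$ the scattering problem has a unique solution, and
\begin{equation}\label{A}
A^\pm=\frac{2F^\pm(t_0)}{\cos\Theta^\pm-hZ^\pm\sin\Theta^\pm}.
\end{equation}
\end{prop}

\begin{proof}
Pairing the first line of \eqref{system} with $\psi(-X)$ gives
\[
B(\varphi,\psi)+A\psi_0\cos\Theta=2\hat\psi(t_0)\qquad\text{for all admissible }\psi.
\]
Conversely, this identity implies that line, with uniquely determined $v_n$ for the grazing orders. The test functions in $V_0$ determine $\varphi-\varphi_0w$ by the Lax--Milgram lemma. The remaining test function $w$ gives $Z\varphi_0+A\cos\Theta=2F(t_0)$, which is \eqref{A}. The denominator is nonzero because $\Im Z>0$ by Theorem \ref{bic}.
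\end{proof}

\section{Solution to the scattering problem}

In this section $kd\ge1$, $k\ell\ge1$, and $h$ is smaller than an absolute constant. All implied constants, including $c,C>0$, are absolute. The arguments apply to both parities, and also to a semi-infinite slit, for which $\omega_m=2/s_m$.

\subsection{Preliminaries}

Call the order $n$ \emph{exceptional} if $|a_n|<1/2$, and \emph{regular} otherwise. The spacing of the $t_n$ is $2\pi/kd$, and
\begin{equation}\label{near}
\big||t_n|-1\big|\le|a_n|^2/(kd)^2 .
\end{equation}
Hence there is at most one exceptional order $t_+$ near $1$, and at most one, $t_-$, near $-1$. We denote their values of $a_n$ by $a$ and $b$ respectively. If $t_+$ is absent we put $t_+=1$ and read all formulas in the limit $a\to+\infty$; likewise for $t_-$ and $b$. Our estimates are uniform in $a$ and $b$, so they survive these limits. Set
\begin{gather*}
p=\frac{h^2}{2\pi},\qquad q=\frac{h^4}{6\pi^3},\qquad \Sigma=|ab|+p|a|+p|b|+pq,\\
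\Delta(t)=ab+p(1+t)a+p(1-t)b+4pq(1-t^2),\\
\gamma=\frac1\pi\ln\frac{ed}{4\eps}+S,\qquad S=\sum_{n}\Big(\frac{\mathbf 1_{n\text{ regular}}}{a_n}-\frac{\mathbf 1_{n\ne0}}{2\pi|n|}\Big).
\end{gather*}

\begin{lem}\label{nocancel}
For $-1\le t\le1$ we have $c(1-t^2)\Sigma\le|\Delta(t)|\le C\Sigma$.
\end{lem}

\begin{proof}
It suffices to bound the sum of the moduli of the four terms of $\Delta$ by $4|\Delta|$. If $a$ or $b$ is real, all four lie in one closed quadrant and the bound is clear. Otherwise the first and last terms are real. Since $q\le p$,
\[
|\Im\Delta|=p(1+t)|a|+p(1-t)|b|\ge2p\sqrt{(1-t^2)|ab|}\ge\min\{|ab|,\,4pq(1-t^2)\}.
\]
So the sum is at most $|\Re\Delta|+3|\Im\Delta|$.
\end{proof}

The static operator
\[
K\varphi=-\frac1\pi\int_I\ln|X-Y|\,\varphi(Y)\,dY+\sum_{m\ge1}\frac{2\varphi_m}{m\pi}\cos m\pi(X+\tfrac12)
\]
is bounded from $V$ to $V'$ and coercive on $V_0$. The following lemma is proved in the Appendix.

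\begin{lem}\label{static}
There is an even $\chi^0\in V$ of mean one with $K\chi^0=c_0:=\frac1\pi\ln\frac{e\pi}2$. There are an odd $\chi^1\in V_0$ and an even $\chi^2\in V_0$ such that $K\chi^j-X^j$ is constant and
\[
\langle\chi^1,X\rangle=\frac1{2\pi},\qquad \langle\chi^2,X^2\rangle=\frac2{3\pi^3}.
\]
\end{lem}

\subsection{Asymptotic expansion of the boundary integral operator}

Define
\[
T\varphi=\sum_{n\text{ regular}}\frac{\hat\varphi(t_n)}{a_n}e_{t_n}+\sum_{m\ge1}\omega_m\varphi_m\cos m\pi(X+\tfrac12).
\]

\begin{lem}\label{kernel}
We have $T=K+(\gamma-c_0)\langle\cdot,1\rangle+O(h)$ as operators from $V$ to $V'$. Moreover $\gamma=\frac1\pi\ln\frac1h+O(1)$, and the sum of $1/|a_n|$ over the regular orders with $|t_n|\le2$ is $O(1)$.
\end{lem}

\begin{proof}
Let $L=kd$. On each side of $\pm1$ the nearest order contributes at most $2$ to the last sum. By \eqref{near}, the others contribute at most $\sum_{j\le L}(Lj)^{-1/2}\le2$. This proves the last claim.

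The first part of $T$ has the kernel $G(h(X-Y))$, where $G(x)=\sum_{\rm regular}e^{it_nx}/a_n$. Poisson summation gives
\[
\sum_n\frac{e^{it_nx}}{L\sqrt{t_n^2+1}}=\frac1\pi\sum_je^{it_0jL}K_0(|x-jL|),
\]
where $K_0$ is the modified Bessel function. The function $G$ differs from this by a series $\sum\beta_ne^{it_nx}$ with $\beta_n=O(L^{-1}|t_n|^{-3})$ for $|t_n|>2$. Together with the last claim, this gives $\sum(1+|t_n|)|\beta_n|\le C$. Consequently $G(x)+\frac1\pi\ln|x|$ is uniformly bounded in $C^1[-\frac12,\frac12]$. Its value at $0$ is $\frac1\pi\ln\frac L{2\pi}+S$, as one sees by subtracting from $G$ the series
\[
\sum_{n\ne0}\frac{e^{it_nx}}{2\pi|n|}=-\frac{e^{it_0x}}\pi\ln\Big|2\sin\frac{\pi x}L\Big|.
\]
This proves the estimate for $\gamma$, and shows that
\[
G(h(X-Y))=-\tfrac1\pi\ln|X-Y|+\gamma-c_0+O(h)\quad\text{in }C^1(I\times I).
\]
A $C^1$ kernel maps $L^2$ to $H^1$ and $(H^1)'$ to $L^2$, hence $V$ to $V'$ by interpolation. Finally, $\omega_m=\frac2{m\pi}(1+O(h^2))$ because $\ell/\eps\ge1/h$.
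\end{proof}

\subsection{Asymptotic expansion of the solution}

The definition of $w$ means that there are numbers $v_\pm$ with
\begin{equation}\label{weq}
Tw+v_+e_{t_+}+v_-e_{t_-}=Z,\qquad av_+=F(t_+),\qquad bv_-=F(t_-).
\end{equation}

\begin{thm}\label{uniform}
Uniformly for $kd\ge1$, $k\ell\ge1$, $|\theta|<\pi/2$ and $-1\le t\le1$,
\begin{equation}\label{ZF}
Z=\gamma+O(h)+\frac{a+b+4p}{\Delta(0)}\big(1+O(h)\big),\qquad F(t)=\frac{\Delta(t)}{\Delta(0)}+O(h).
\end{equation}
Moreover $|v_+|\asymp(|b|+p)/\Sigma$ and $|v_-|\asymp(|a|+p)/\Sigma$.
\end{thm}

\begin{proof}
For $g\in V'$ let $Rg\in V_0$ be the function for which $TRg-g$ is constant. By Lemmas \ref{static} and \ref{kernel}, $\|R\|\le C$ and $RX^j=\chi^j+O(h)$ for $j=1,2$. Also $R1=0$. The function $w^0=\chi^0-RT\chi^0$ has mean one, and
\[
w^0=\chi^0+O(h),\qquad Tw^0=Z_0,\qquad Z_0=\gamma+O(h),
\]
where $Z_0$ is a constant. Put $f=\widehat{w^0}$ and $M(s,t)=\langle Re_t,e_{-s}\rangle$. Taylor expansion and the evenness of $\chi^0$ give, for $|s|,|t|\le2$,
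\begin{equation}\label{fM}
f(t)=1+O(h^2),\qquad M(s,t)=pst+O(h^3).
\end{equation}

By \eqref{weq}, $w=w^0-v_+Re_{t_+}-v_-Re_{t_-}$. Write $f_\pm=f(t_\pm)$ and $M_{ij}=M(t_i,t_j)$. We evaluate $F$ at $t_\pm$, and pair the first equation in \eqref{weq} with $w^0(-X)$, to obtain
\begin{equation}\label{two}
\begin{pmatrix}a+M_{++}&M_{+-}\\M_{-+}&b+M_{--}\end{pmatrix}\begin{pmatrix}v_+\\v_-\end{pmatrix}=\begin{pmatrix}f_+\\f_-\end{pmatrix},\qquad Z=Z_0+f_+v_++f_-v_- .
\end{equation}
Define
\[
\mathcal D(t)=\det\begin{pmatrix}f(t)&M(t,t_+)&M(t,t_-)\\f_+&a+M_{++}&M_{+-}\\f_-&M_{-+}&b+M_{--}\end{pmatrix}.
\]
The system in \eqref{two} has determinant $\mathcal D(0)$. If this is nonzero, Cramer's rule gives $F(t)=\mathcal D(t)/\mathcal D(0)$.

The coefficients of $ab$, $a$ and $b$ in $\mathcal D$ follow from \eqref{fM}. The remaining term requires one more order. Choose $\eta_j=X^j+O(h)$ in $V'$ such that $e_t=1+iht\eta_1-\frac12h^2t^2\eta_2$ for both $t=t_\pm$. Then
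\[
M(s,t_\pm)=t_\pm M_1(s)+t_\pm^2M_2(s),\qquad M_1=ih\,\widehat{R\eta_1},\quad M_2=-\tfrac12h^2\,\widehat{R\eta_2}.
\]
Since $R\eta_j=\chi^j+O(h)$ has mean zero, Lemma \ref{static} yields
\[
M_1(s)=ps+O(h^3),\qquad M_2(s)=qs^2+\varrho s+O(h^5),
\]
where $\varrho=O(h^4)$ is independent of $s$. Thus $M_2-(\varrho/p)M_1=qs^2+O(h^5)$. Column operations now reduce the remaining term, at leading order, to a Vandermonde determinant. Altogether,
\begin{align*}
\mathcal D(t)={}&ab+pa\,t_-(t_--t)+pb\,t_+(t_+-t)\\
&+pq\,t_+t_-(t_+-t_-)^2(t_+-t)(t_--t)+O(h\Sigma).
\end{align*}
By \eqref{near}, $|t_+-1|\le|a|$ and $|t_-+1|\le|b|$. Replacing $t_\pm$ by $\pm1$ therefore costs $O(p|ab|+pq|a|+pq|b|)$, so $\mathcal D(t)=\Delta(t)+O(h\Sigma)$. Lemma \ref{nocancel} gives $\mathcal D(0)=\Delta(0)(1+O(h))\ne0$ and the formula for $F$.

Since $a$ and $b$ lie in the closed fourth quadrant, no cancellation occurs when we add them to each other or to positive numbers. Hence \eqref{fM} and \eqref{two} give
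\[
v_+=\frac{b+pt_-(t_--t_+)}{\Delta(0)}(1+O(h)),\qquad v_-=\frac{a+pt_+(t_+-t_-)}{\Delta(0)}(1+O(h)).
\]
The numerators add up to $a+b+p(t_+-t_-)^2=(a+b+4p)(1+O(h))$. This proves the remaining claims.
\end{proof}

We record two consequences of the theorem and Lemma \ref{nocancel}:
\begin{equation}\label{bounds}
|Z|\le\frac Cp+\frac C{|a|+|b|+q},\qquad c(1-t^2)-Ch\le|F(t)|\le C\quad(|t|\le1).
\end{equation}
Setting $p=q=0$ in \eqref{ZF} gives $\gamma+1/a+1/b$, the approximation underlying \cite{LZ}, which is infinite at a cut-off. The true value there is about $1/p$ if one order grazes and the others stay away from grazing. It is about $1/q$ if two orders graze.

\section{Resonances near the Rayleigh cut-off frequencies}

In this section we fix $d,\ell,\kappa$ and a cut-off frequency $k_c>0$, and constants may depend on them. Let $\nu\in\{1,2\}$ be the number of orders with $|\kappa_n|=k_c$. Only these orders are now regarded as exceptional, and $h,t_n,p,q$ are evaluated at $k_c$. We use the local parameter $\sigma$, with
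\[
k=\sqrt{k_c^2-\sigma^2},\qquad a_n=d\sigma\quad\text{for the exceptional orders}.
\]
The other $a_n$ and the $\omega_m$ are continued analytically to a small fixed disc $|\sigma|\le r$. A \emph{resonance} is a value of $\sigma$ for which \eqref{system}, with $2e_{t_0}$ replaced by $0$, has a nonzero solution. The exceptional orders decay away from the slab when $\Re\sigma>0$. Put $\rho_1=p$ and $\rho_2=2q$.

\begin{thm}\label{res}
Fix the parity in $x_2$, let $\Theta_c$ be the value of $\Theta$ at $k_c$, and let $\eps$ be small. If $\nu=2$, there is exactly one resonance in the disc whose mode is odd in $x_1$, and it satisfies $d\sigma=-2p(1+O(\eps))$. The other resonances in the disc are as follows.
\begin{enumerate}
\item[(i)] If $\sin2\Theta_c\ne0$ there is exactly one. It satisfies $d\sigma=\nu k_c\eps\tan\Theta_c+O(\eps^2\ln\eps)$ and
\[
\Im k=-\frac{\nu^2k_c^2\tan^3\Theta_c}{d^2}\,\Im\gamma(k_c)\,\eps^3+O(\eps^4\ln^2\eps).
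\]
\item[(ii)] If $\sin\Theta_c=0$ there is exactly one, and $d\sigma=-\rho_\nu(1+O(\eps))$.
\item[(iii)] If $\cos\Theta_c=0$ there are exactly three:
\[
\sigma=e^{2\pi ij/3}\Big(\frac{4\nu k_c^2\eps}{d\ell}\Big)^{1/3}\big(1+O(\eps^{1/3}\ln\eps)\big),\qquad j=0,1,2.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The proof of Lemma \ref{kernel} applies uniformly in the disc. Hence $R,w^0,Z_0,f,M$ are analytic in $k$ and satisfy the estimates obtained above. A homogeneous solution has the form $\varphi=\varphi_0w^0-\sum v_nRe_{t_n}$, the sum being over the exceptional orders.

If $\nu=2$, the problem is invariant under $x_1\mapsto-x_1$. An odd solution has $A=0$ and $v_-=-v_+$. It exists if and only if $d\sigma+M_{++}-M_{+-}=0$. Now \eqref{fM} and Rouch\'e's theorem give the first claim.

For $\nu=1$, and for even solutions with $\nu=2$, there is a single exceptional amplitude $v$. As in \eqref{two}, the system reduces to
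\[
(d\sigma+\rho)v=f\varphi_0,\qquad Z_0\varphi_0+\nu fv+A\cos\Theta=0,\qquad \varphi_0=-k\eps A\sin\Theta,
\]
with $f=1+O(\eps^2)$. Here $\rho=M(t_n,t_n)$ if $\nu=1$, and $\rho=2\langle R\cos hX,\cos hX\rangle$ if $\nu=2$. In both cases $\rho=\rho_\nu(1+O(\eps))$. The resonances are thus the roots of
\begin{equation}\label{char}
(d\sigma+\rho)(\cos\Theta-k\eps Z_0\sin\Theta)-\nu k\eps f^2\sin\Theta=0 .
\end{equation}
As $\eps\to0$ the left side tends uniformly to $d\sigma\cos\Theta$, and $\Theta=\Theta_c-\ell\sigma^2/(4k_c)+O(\sigma^4)$. By Rouch\'e's theorem there is one root in cases (i) and (ii), and there are three in case (iii).

In the first two cases,
\[
d\sigma+\rho=\frac{\nu k\eps f^2\tan\Theta}{1-k\eps Z_0\tan\Theta}.
\]
In case (ii) the right side is $O(\eps\sigma^2)$, which proves the claim. In case (i) we get $\sigma=O(\eps)$, and then
\[
d\sigma=\nu h\tan\Theta_c+\nu h^2\gamma(k_c)\tan^2\Theta_c-\rho_\nu+O(\eps^3\ln^2\eps).
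\]
We insert this in $k=k_c-\sigma^2/(2k_c)+O(\sigma^4)$. In case (iii) put $\sigma=\eps^{1/3}s$. For bounded $s$, equation \eqref{char} becomes $d\ell s^3/(4k_c)=\nu k_c+O(\eps^{1/3}\ln\eps)$, and the limiting cubic has three simple roots.
\end{proof}

\section{Field enhancement near the Rayleigh anomaly}

In this section $k\ell\ge1$ and $h$ is small, while $d>\eps$ is arbitrary. Constants are absolute unless parameters are declared fixed.

\subsection{The enhancement at a given frequency and angle}

For real $\Theta$ and $\Im z>0$, the numbers $D_1=\cos\Theta-z\sin\Theta$ and $D_2=\sin\Theta+z\cos\Theta$ satisfy
\begin{equation}\label{DD}
|D_1|^2+|D_2|^2=1+|z|^2,\qquad D_1\overline{D_2}=\Re z\cos2\Theta+\tfrac12(1-|z|^2)\sin2\Theta-i\Im z .
\end{equation}
In particular $|D_1|\ge\Im z/\sqrt{1+|z|^2}$. Also $|D_1|\ge|\sin\Theta|\Im z$. With $Q=|F(t_0)|/\Im Z$, formula \eqref{A} therefore gives, for each parity,
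\begin{equation}\label{Abound}
|A|\le2Q\min\Big\{\sqrt{h^{-2}+|Z|^2},\ \frac2{h|\sin k\ell|}\Big\}.
\end{equation}

\begin{lem}\label{Q}
We always have $Q\le C$. If $kd\ge1$ and $kd\cos\theta\ge1/2$, then $\Im Z\ge c$. Otherwise $Q|Z|\le Ch^{-2}$.
\end{lem}

\begin{proof}
Suppose first that $kd\ge1$ and $kd\cos\theta\ge1/2$. A propagating order has $|a_n|\le kd$. If $kd\le4\pi$, then $1-t_0^2\ge c$, and the order $0$ alone gives $\Im Z\ge c$ by \eqref{ImZ} and \eqref{bounds}. If $kd>4\pi$, at least $kd/4\pi$ orders have $|t_n|\le1/2$, and together they give $\Im Z\ge c$. In both cases $Q\le C$ follows.

Suppose next that $kd\ge1$ and $kd\cos\theta<1/2$. Then the order $0$ is exceptional, say $t_0=t_+$. By \eqref{ImZ} and Theorem \ref{uniform},
\[
Q\le\frac{|a|}{|F(t_+)|}=\frac1{|v_+|}\le\frac{C\Sigma}{|b|+p}\le C,\qquad Q|Z|\le C\ln\frac1h+C\,\frac{|a|+|b|+p}{|b|+p}\le\frac C{h^2}.
\]

Finally let $kd<1$. For $n\neq0$ we then have $a_n\ge4|n|$ and $h|t_n|\ge5\eps|n|/d$. Define $T,R,w^0,Z_0,f,M$ as in Section 3, omitting only the order $0$. The form $\langle T\varphi,\bar\varphi\rangle$ is Hermitian, nonnegative and uniformly coercive on $V_0$. Its minimum over $\varphi_0=1$ is $Z_0$, attained at $w^0$. The trial function $1$ gives
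\[
Z_0\le C\sum_{n\ge1}\frac1n\min\Big\{1,\frac{d^2}{\eps^2n^2}\Big\}\le C\ln\frac1h .
\]
So $\|w^0\|^2\le C\ln\frac1h$, $f(t_0)=1+o(1)$ and $M(t_0,t_0)=O(h^2)$. As in \eqref{two}, $F(t_0)=a_0v$ and $Z=Z_0+f(t_0)v$, where $v=f(t_0)/(a_0+M(t_0,t_0))$. Since $|a_0|<1$, we obtain $Q\le1/|v|\le2$ and $Q|Z|\le C\ln\frac1h$.
\end{proof}

\begin{thm}\label{point}
Let $kd\ge1$ and $kd\cos\theta\ge1/2$. Let $Z$ and $F$ belong to the semi-infinite slit, so that they satisfy \eqref{ZF} and are independent of $\ell$. With $z=hZ$,
\[
\E=\frac{|F(t_0)|\sqrt{1+|z|^2}}{\big|\Re z\cos k\ell+\frac12(1-|z|^2)\sin k\ell-i\Im z\big|}+O(e^{-1/h}).
\]
Consequently
\begin{equation}\label{supl}
\sup_{k\ell\ge1}\E=\frac{|F(t_0)|}{\Im Z}\sqrt{h^{-2}+|Z|^2}+O(e^{-1/h}).
\end{equation}
\end{thm}

\begin{proof}
Let $B$ and $w$ also belong to the semi-infinite slit. Since $s_m\ell/\eps\ge3/h$, the form $B^\pm-B$ has norm $O(e^{-3/h})$. For admissible $\psi\in V_0$,
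\[
B(w^\pm-w,\psi)=(B-B^\pm)(w^\pm,\psi),\qquad Z^\pm-Z=(B^\pm-B)(w^\pm,w).
\]
By \eqref{ImZ} and \eqref{bounds}, $\|w\|$ and $\|w^\pm\|$ are $O(h^{-2})$. By coercivity, $F^\pm(t_0)-F(t_0)$ and $Z^\pm-Z$ are $O(e^{-2/h})$. The denominators in \eqref{A} have modulus at least $ch^4$, by \eqref{DD}, \eqref{bounds} and Lemma \ref{Q}. We may therefore replace $F^\pm,Z^\pm$ by $F,Z$ in \eqref{A}, and the first formula follows from \eqref{DD} with $\Theta=k\ell/2$. The real part in its denominator vanishes for some $k\ell$ in every closed interval of length $\pi$, which gives \eqref{supl}.
\end{proof}

\begin{cor}\label{orders}
Fix $d$, $\kappa$ and a cut-off frequency $k_c>|\kappa|$ with $k_cd>1$ and $d\sqrt{k_c^2-\kappa^2}>1/2$. Let $\nu$ be as in Section 4, and let $\tau>0$. At $k=k_c-\eps^{2\tau}$,
\[
\sup_\ell\E\asymp\eps^{-1}+\eps^{-\min\{\tau,2\nu\}}.
\]
At $k=k_c+\eps^{2\tau}$,
\[
\sup_\ell\E\asymp\begin{cases}\eps^{\tau-1},&\tau\le1,\\ 1,&1\le\tau\le2\nu,\\ \eps^{2\nu-\tau},&2\nu\le\tau\le4\nu,\\ \eps^{-2\nu},&\tau\ge4\nu.\end{cases}
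\]
\end{cor}

\begin{proof}
The $\nu$ nearly grazing orders have $|a_n|\asymp\eps^\tau$. By Theorem \ref{uniform}, their amplitudes $|v_\pm|$ and the number $|Z|$ have the order $(\eps^\tau+\eps^{2\nu})^{-1}$, and $|F(t_0)|\asymp1$. By \eqref{ImZ}, $\Im Z\asymp1$ below the cut-off and $\Im Z\asymp1+\eps^\tau|Z|^2$ above it. Now apply \eqref{supl}.
\end{proof}

Thus, for $\tau<1$, the order $\eps^{\tau-1}$ found in \cite{LZ} at $k\ell=m\pi$ is optimal above the cut-off. Below the cut-off the peak moves away from $k\ell=m\pi$ and keeps the order $\eps^{-1}$.

\subsection{The optimal enhancement}

\begin{thm}\label{main}
As $h=k\eps\to0$,
\[
\sup\{\E:\ d>\eps,\ k\ell\ge1,\ |\theta|<\pi/2\}=\frac{12\pi^4}{h^4}\big(1+O(h)\big)=\frac34\Big(\frac\lambda\eps\Big)^4\big(1+O(h)\big).
\]
For each $m\ge1$, this asymptotic value is reached at $\theta=0$, $d=\lambda$ and a thickness with $k\ell=m\pi+\frac{h^3}{3\pi^3}(1+O(h))$.
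\end{thm}

\begin{proof}
Note that $12\pi^4h^{-4}=2\pi/q$. For $\theta=0$ and $kd=2\pi$ we have $a=b=0$ and $F(t_0)=F(0)=1$. Hence $\Im Z=1/2\pi$ and $Z=(1+O(h))/q$. Theorem \ref{point} gives $\E=(2\pi/q)(1+O(h))$ when $\tan k\ell=2\Re z/(|z|^2-1)$, which is the stated thickness.

For the upper bound we may assume $\E\ge h^{-4}$. By \eqref{Abound} and Lemma \ref{Q}, the hypotheses of Theorem \ref{point} hold, and we use its $Z$ and $F$. From \eqref{supl}, Lemma \ref{Q} and \eqref{bounds} we obtain
\[
|Z|\ge c/q,\qquad \Im Z\le C,\qquad \E\le(1+O(h))\,Q|Z| .
\]
By \eqref{bounds} again, $|a|+|b|\le Cq$. So both exceptional orders are present, and $|v_\pm|\asymp1/q$. If $a$ is imaginary, then $|a||v_+|^2\le\Im Z\le C$, so $|a|\le Cq^2$. The same holds for $b$. In all cases
\[
a=4q(\alpha+O(q)),\qquad b=4q(\beta+O(q))\qquad\text{with }0\le\alpha,\beta\le C.
\]
Put $P(t)=1-t^2+\alpha(1+t)+\beta(1-t)$. Then \eqref{ZF} becomes
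\[
Z=\frac{1+O(h)}{qP(0)},\qquad F(t)=\frac{P(t)}{P(0)}+O(h).
\]

Write $t_+-t_-=2\pi N/kd$ with $N$ an integer. By \eqref{near}, $kd=\pi N(1+O(h))$, and the regular propagating orders are exactly those between $t_-$ and $t_+$. They lie within $O(h)$ of the points $y_j=-1+2j/N$, $0<j<N$. The order $0$ is one of them, so $N\ge2$. The identity $\sum_jj^2(N-j)^2=(N^5-N)/30$ gives
\[
\frac2N\sum_j(1-y_j^2)\ge\frac2N\sum_j(1-y_j^2)^2=\frac{16}{15}\big(1-N^{-4}\big)\ge1 .
\]
Expanding the square and using the symmetry of the $y_j$, we deduce
\[
\frac2N\sum_jP(y_j)^2\ge1+2\alpha+2\beta\ge\max_{[-1,1]}|P| .
\]
Since $|a_n|\le kd$ for propagating orders, \eqref{ImZ} now yields
\[
\Im Z\ge\frac{1+2\alpha+2\beta}{2\pi P(0)^2}(1-Ch),\qquad |F(t_0)|\le\frac{1+2\alpha+2\beta}{P(0)}(1+Ch).
\]
Therefore $Q|Z|\le(2\pi/q)(1+Ch)$.
\end{proof}

The order $\eps^{-4}$ requires a tuned geometry. The order $\eps^{-2}$ is reached by tuning the incident wave alone.

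\begin{thm}\label{fixed}
For all $d>\eps$, $k\ell\ge1$ and $\theta$,
\begin{equation}\label{general}
\E\le C\min\Big\{\frac1{h|\sin k\ell|},\ \frac1{h^2}+\frac1{h^4+|\sin kd|^{1/2}}\Big\}.
\end{equation}
Fix $d,\ell$ with $\ell/d$ irrational, and a compact interval $J\subset[1/\ell,\infty)$ whose interior contains a frequency $k_*=m\pi/\ell>\pi/d$. Then $\sup_{k\in J,\,\theta}\E\asymp\eps^{-2}$ as $\eps\to0$.
\end{thm}

\begin{proof}
If $kd\ge1$ and both exceptional orders are present, then $t_+-t_-=2\pi N/kd$, and \eqref{near} gives
\[
|\sin kd|\le|kd-\pi N|\le(|a|+|b|)^2 .
\]
Now \eqref{general} follows from \eqref{Abound}, \eqref{bounds} and Lemma \ref{Q}. For irrational $\ell/d$, the function $|\sin k\ell|+|\sin kd|$ has a positive minimum on $J$. This gives the upper bound $C\eps^{-2}$.

For $k$ in a small fixed neighbourhood of $k_*$, choose $\sin\theta=2\pi/kd-1$. Then $b=0$ and $|a|\ge c$. Hence $Z=(1+O(h))/p$, $|F(t_0)|\ge c$ and $\Im Z\le C$. Take the parity for which $\sin\Theta$ vanishes at $k_*$. Since $h\Re Z\asymp1/h$, the continuous function $\cos\Theta-h\Re Z\sin\Theta$ changes sign in this neighbourhood. At a zero we have $|\sin\Theta|\le Ch$, so the denominator of \eqref{A} has modulus $h|\sin\Theta|\Im Z\le Ch^2$. This gives the lower bound.
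\end{proof}

\section{Absence of embedded eigenvalues}

This section uses no asymptotic assumption.

\begin{thm}\label{bic}
Let $0<\eps<d$, $\ell>0$, $|\kappa|<k$ and $k\eps<\pi$. Then $\Im Z^\pm>0$, so the problem with $u^i=0$ has only the zero solution. The constant $\pi$ cannot be replaced by a larger one.
\end{thm}

We rescale lengths so that $\eps=\pi$ and $k<1$, and work on $(-\pi/2,\pi/2)$ with the $L^2$ norm $\|\cdot\|$. Write $\tilde g(s)=\int ge^{-isx}dx$ and $\D=-i\,d/dx$. In this section $g_m$ and $g_m^s$, $m\ge1$, denote the coefficients of $g$ against $\sqrt{2/\pi}\cos m(x+\frac\pi2)$ and $\sqrt{2/\pi}\sin m(x+\frac\pi2)$. For $g\in\tilde H^{1/2}$ we have $(\D g)_m=-img_m^s$. For a positive sequence $\mu$, put
\[
[\phi,\psi]_\mu=\Re\sum_{m\ge1}\mu_m\phi_m\overline{\psi_m},\qquad [\psi]_\mu=[\psi,\psi]_\mu .
\]
For $\Lambda>-1$ let $\mu^\Lambda_m=1/(m^2+\Lambda)$. We call the sequence $\min\{1,\mu_m^\Lambda\}$ a \emph{truncated weight}. It differs from $\mu^\Lambda$ only when $\Lambda<0$, and then only at $m=1$.

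\begin{lem}\label{mult}
If $\mu$ is a truncated weight, $g\in\tilde H^{1/2}$ and $\xi\in\mathbf R$, then
\[
[(\D-\xi)g,\D g]_\mu\ge(1-|\xi|)[\D g]_\mu .
\]
\end{lem}

\begin{proof}
Let $y$ have the sine coefficients $\mu_mg_m^s$. Then $|[g,\D g]_\mu|\le|\int g\bar y'|$, and it suffices to bound this by $[\D g]_\mu$. If $\Lambda\ge0$, then $g=-y''+\Lambda y$ and $\|y\|\le\|y'\|\le\|y''\|$. Hence
\[
\Big|\int g\bar y'\Big|\le\|y''\|^2+\Lambda\|y'\|^2=[\D g]_\mu .
\]
If $\Lambda<0$, then $\mu_m\le1\le m^2\mu_m$, so both $\|g\|^2$ and $\|y'\|^2$ are at most $[\D g]_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bic}]
Suppose $\Im Z=0$. Let $\phi(x)=w(x/\pi)/\pi$ and $G=\tilde\phi$, so that $G(s)=F(s/k)$ and $G(0)=1$. By \eqref{ImZ} and admissibility, $G(\kappa_n)=0$ whenever $|\kappa_n|\le k$. The terms with nonreal $a_n$ then drop out of the equation for $w$, so $w^*$ solves it too. Hence $w=w^*$, and $G$ is real on $\mathbf R$. Since $G(\kappa)=0$, we have $\kappa\ne0$, and by reflection we may assume $\kappa>0$. Let $\xi\in(0,k)$ be the smallest positive $\kappa_n$.

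Let $r$ be a real rational function, bounded at infinity and with poles in $(-k,k)$, such that
\begin{equation}\label{r}
rG\text{ is entire},\qquad r(0)=0,\qquad r(\kappa_n)\ge0\quad\text{for }|\kappa_n|>k .
\end{equation}
By the Paley--Wiener theorem, $rG=\tilde\psi$ for an admissible $\psi$ of mean zero. Testing the equation for $w$ with $\psi^*$ and using \eqref{sesq}, we find $[\phi,\psi]_\omega\le0$. The partial fraction expansions of $\coth$ and $\tanh$ give
\[
\omega_m^\pm=\frac4{\pi\ell}\sum_j\frac1{m^2-k^2+(j\pi/\ell)^2},
\]
where $j$ runs over the even or the odd integers respectively. We therefore reach a contradiction if we can choose $r$ so that
\begin{equation}\label{goal}
[\phi,\psi]_{\mu^\Lambda}>0\qquad\text{for every }\Lambda\ge-k^2 .
\end{equation}
If $\Re(\phi_1\overline{\psi_1})\ge0$, it is enough to verify this for truncated weights.

\smallskip\noindent\emph{Step 1.} Take $r=s/(s-\xi)$ and define $g$ by $\tilde g=G/(s-\xi)$. Then $\phi=(\D-\xi)g$ and $\psi=\D g$. With $\alpha=g_1^s$ and $\beta=ig_1$, we have $\tilde g(\pm1)=\sqrt{\pi/2}\,(\alpha\pm\beta)$. So $\alpha$ and $\beta$ are real, and
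\[
\phi_1\overline{\psi_1}=\alpha(\alpha-\xi\beta).
\]
If this is nonnegative, Lemma \ref{mult} gives \eqref{goal}. Assume from now on that it is negative. Then $|\alpha|<k|\beta|$, so $\tilde g(1)\tilde g(-1)<0$, and $\tilde g$ has a zero $\xi'\in(-1,1)\setminus\{0\}$.

\smallskip\noindent\emph{Step 2: the case $|\xi'|\ge k$.} We keep the same $r$. By Lemma \ref{mult}, only $-k^2\le\Lambda<0$ needs attention. Let $E=\sum_{m\ge2}|g^s_m|^2$. The first sine and the first cosine are orthogonal, so $0<\beta^2\le E$. Also
\[
\|g\|^2=\alpha^2+E\le\beta^2+E,\qquad \sum_{m\ge2}|g_m|^2\le\|g\|^2-\beta^2\le E .
\]
Put $E'=\sum_{m\ge2}m^2\mu^\Lambda_m|g_m^s|^2\ge E$. Since $\mu_m^\Lambda\le1/3$ for $m\ge2$, these indices contribute to \eqref{goal} at least
\begin{equation}\label{gain}
E'-\sqrt{E'E/3}\ge\big(1-1/\sqrt3\big)E .
\end{equation}

To bound the term $m=1$, note that $|\tilde g'|\le\sqrt{\pi^3/12}\,\|g\|$ on $\mathbf R$, and that $\tilde g$ vanishes within distance $1-k$ of $1$ or $-1$. With $C_0=\pi/\sqrt6$, this gives $|\beta|-|\alpha|\le(1-k)C_0\|g\|$. Hence
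\[
\frac{|\alpha|\,(\xi|\beta|-|\alpha|)}{1+\Lambda}\le\frac k{1+k}\,|\beta|\big(C_0\|g\|-|\beta|\big)\le\frac12\big(\sqrt2C_0-1\big)E .
\]
The last step uses $|\beta|\|g\|\le(3\beta^2+E)/(2\sqrt2)$ and $\beta^2\le E$. This loss is smaller than \eqref{gain} because $\pi+2<3\sqrt3$. So \eqref{goal} holds.

\smallskip
In the remaining cases $G/(s-\xi)$ has a zero $\xi'$ in $(-k,k)$. We choose it negative if possible, and take
\[
r(s)=\frac{s(s-c)}{(s-\xi)(s-\xi')},\qquad c=\frac{\xi+\xi'}{1+P},\qquad P=\xi\xi' .
\]
Then $r(1)=r(-1)=1/(1+P)$. The coefficient $\phi_1$ is a fixed multiple of $G(1)-G(-1)$, so $\psi_1=\phi_1/(1+P)$. We may therefore restrict attention to a truncated weight $\mu$.

\smallskip\noindent\emph{Step 3: the case $\xi'<0$.} Here $\xi'<c<\xi$, so $r$ is a convex combination of $s/(s-\xi)$ and $s/(s-\xi')$. Thus \eqref{r} holds, and \eqref{goal} follows by applying Lemma \ref{mult} to each term.

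\smallskip\noindent\emph{Step 4: the case $\xi'>0$.} Now $G$ has no zero in $(-k,0]$, so $\xi-2\pi/d\le-k$. Every evanescent $\kappa_n$ is therefore either negative or at least $2\xi+k$, which exceeds $c$. This proves \eqref{r}.

Define $f$ by $\tilde f=G/((s-\xi)(s-\xi'))$, and now let $g=(\D-c)f$. Then
\[
\psi=\D g,\qquad \phi=(\D-c_1)g+c_2\D f,\qquad c_1=P/c,\quad c_2=c_1(1-c^2).
\]
Since $2\sqrt P/(1+P)\le c<1$, we have $0<c_1\le(1+P)^2/4$ and $0<c_2\le(1-P)^2/4$. As $0<P<1$, it follows that $c_1+2c_2<1$.

Poincar\'e's inequality for $e^{-icx}f\in H_0^1$ gives $\|f\|\le\|g\|$, and hence $\|f'\|\le2\|g\|$. A truncated weight satisfies $\mu_m\le\mu_1\le m^2\mu_m$, so
\[
[\D f]_\mu\le\mu_1\|f'\|^2\le4\mu_1\|g\|^2\le4[\D g]_\mu .
\]
By Lemma \ref{mult} and the Cauchy--Schwarz inequality, $[\phi,\psi]_\mu\ge(1-c_1-2c_2)[\D g]_\mu>0$. This proves \eqref{goal} in the last case. Thus $\Im Z>0$, and uniqueness follows as in Proposition \ref{scalar}.

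\smallskip\noindent\emph{Optimality.} We use the standard symmetry argument; cf.\ \cite{BS}. Let $\kappa=0$ and $d/2<\eps<d$. On periodic functions odd in $x_1$, the essential spectrum of the Neumann Laplacian starts at $4\pi^2/d^2$. The function equal to $\sin(\pi x_1/\eps)\cos(\pi x_2/\ell)$ in the slit, and to zero in the rest of the period, has Rayleigh quotient $\pi^2/\eps^2+\pi^2/\ell^2$. For large $\ell$ this is below $4\pi^2/d^2$. By the min--max principle there is an eigenvalue with $k>0=|\kappa|$ and $k\eps\le\pi\sqrt{1+\eps^2/\ell^2}$. The right side tends to $\pi$ as $\ell\to\infty$.
\end{proof}

\appendix
\section{The static aperture problem}

We prove Lemma \ref{static} by the classical conformal map of a flanged slit; compare \cite{HS} for the constant $c_0$. Let $z=X+iY$. The Schwarz--Christoffel map
\[
\pi z=\sqrt{W^2-1}+\arcsin\frac1W=W+\frac1{2W}+\frac1{24W^3}+O(W^{-5})
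\]
sends $\Im W>0$ onto $\{Y>0\}\cup\{|X|<\frac12,\ Y\le0\}$. It takes $\pm1$ to $\pm\frac12$, and $\pi Y=1+\ln(|W|/2)+o(1)$ as $W\to0$. The functions
\[
U_0=\frac1\pi\ln\frac{|W|}\pi,\qquad U_1=\frac{\Re W}\pi,\qquad U_2=\frac{\Re(W^2+1)}{\pi^2}
\]
are harmonic, have locally finite energy, and satisfy the Neumann condition. Let $\chi^j=\partial_YU_j(\cdot,0)$ on $I$. These functions have the required parities. Down the slit, $U_0=Y-c_0+o(1)$ while $U_1$ and $U_2$ stay bounded. So the means of $\chi^0,\chi^1,\chi^2$ are $1,0,0$. As $z\to\infty$ in the upper half-plane,
\begin{gather*}
U_0=\frac{\ln|z|}\pi+o(1),\qquad U_1=\Re\Big(z-\frac1{2\pi^2z}\Big)+O(|z|^{-3}),\\
U_2=\Re\Big(z^2-\frac1{3\pi^4z^2}\Big)+O(|z|^{-4}).
\end{gather*}
By even reflection and Liouville's theorem, the potential $\frac1\pi\int_I\ln|z-X'|\,\chi^j(X')\,dX'$ equals $U_0$ there for $j=0$, and $U_j-\Re z^j$ for $j=1,2$. On the other hand, separation of variables in the slit shows that
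\[
U_j(X,0)=\text{const}+\sum_{m\ge1}\frac{2\chi^j_m}{m\pi}\cos m\pi(X+\tfrac12),
\]
with the constant equal to $-c_0$ for $j=0$. Equating the two traces shows that $K\chi^0=c_0$ and that $K\chi^j-X^j$ is constant for $j=1,2$. Finally, the coefficient of $\Re z^{-j}$ in the potential is $-\langle\chi^j,X^j\rangle/(j\pi)$. Comparison with the expansions of $U_1$ and $U_2$ gives the two moments. \qed

\end{document}
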